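\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Per}{\mathcal P}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\newtheorem*{convention}{Conventions}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Rational Hodge structures and generic Torelli theorems}
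\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general complete intersection whose period map is neither constant nor dominant. Assume that $\dim X$ is odd, or that the degree of $X$ is divisible neither by $8$ nor by the square of an odd prime. We show that any isomorphism of rational Hodge structures from the primitive cohomology of $X$ to that of a smooth complete intersection of the same type is a multiple of an integral isometry. The generic Torelli theorem with rational coefficients is therefore equivalent to the one with integral coefficients. The argument also extends a theorem of Bardelli--Pirola to hyperplane sections of simply connected surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Given a family of smooth projective varieties over $\C$, the generic Torelli problem asks whether the very general member is determined, within the family, by its polarized integral Hodge structure. An algebraic correspondence or an isomorphism of rational Chow motives usually gives less, namely an isomorphism of {\em rational\/} Hodge structures. For curves, nothing is lost in this way:

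\begin{theorem}[Bardelli--Pirola \cite{BP}]\label{bp}
Let $C$ be a very general curve of genus $g\ge 4$. Any smooth projective curve whose Jacobian is isogenous to $J(C)$ is isomorphic to $C$.
\end{theorem}

This suggests the {\em rational generic Torelli problem\/}: is the very general member of a family determined by its rational Hodge structure? The usual approach is to reconstruct the variety from the derivatives of its periods, which do not see the lattice. This is how hypersurfaces are treated by Donagi \cite{Do}, Cox--Green \cite{CG} and Voisin \cite{Vo2}. It requires a separate reconstruction for each family, and it cannot make use of Torelli theorems proven by degeneration or by means of a theta divisor. The difficulty appears in recent work of Voisin on stable birational types \cite[Section 4]{Vo3}. There the rational statement is needed, and it is obtained in full only for the families where a variational Torelli theorem is available.

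We show that for a large class of families the rational and the integral problems are the same. The only input is the monodromy group. Let us call a type of complete intersection {\em exceptional\/} if its period map is constant or dominant; the short list is given in Remark \ref{list}.

\begin{nonumbering}[=Theorem \ref{mainci} and Corollary \ref{finite}]
Let $X$ be a very general complete intersection of non-exceptional type, of dimension $n$ and degree $d$.

\noindent
(i) Assume that $n$ is odd, or that $d$ is divisible neither by $8$ nor by the square of an odd prime. Let $X'$ be any smooth complete intersection of the same type. Then every isomorphism of Hodge structures
\[ H^n_{prim}(X,\QQ)\ \xrightarrow{\ \cong\ }\ H^n_{prim}(X',\QQ) \]
is a rational multiple of an isometry $H^n_{prim}(X,\ZZ)\to H^n_{prim}(X',\ZZ)$.

\noindent
(ii) With no assumption on $n$ and $d$, there are up to isomorphism only finitely many smooth $X'$ of the same type with $H^n_{prim}(X',\QQ)\cong H^n_{prim}(X,\QQ)$.
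\end{nonumbering}

The condition on $d$ cannot be omitted. Statement (i) fails for intersections of three quadrics of even dimension at least $4$, which have degree $8$ (Remark \ref{sharp}).

To prove the theorem, we spread out the given isomorphism to the whole family, so that it becomes a symmetry of the image of the period map. The group of all such symmetries contains the monodromy group with finite index (Section \ref{s:sym}). The Picard--Lefschetz formula then leaves only one possibility for the lattice.

Combining the theorem with the integral Torelli theorems of \cite{Vo1} and \cite{FS}, \cite{Deb}, we obtain:

\begin{nonumberingc}[=Corollaries \ref{torelli} and \ref{motive}]
Let $X$ be a very general quintic threefold, or a very general intersection of three quadrics of odd dimension. Among smooth complete intersections of its type, $X$ is determined by its rational Hodge structure, and hence by its rational Chow motive.
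\end{nonumberingc}

The method does not require the family to be large. In particular it applies to pencils:

\begin{nonumberingc}[=Corollary \ref{curves}]
Let $S\subset\PP^N$ be a smooth projective surface with $H_1(S,\ZZ)=0$, of sectional genus at least $4$. Let $\Lambda$ be a linear system of hyperplane sections containing a Lefschetz pencil, and let $C\in\Lambda$ be very general. Then any smooth $C'\in\Lambda$ with $J(C')$ isogenous to $J(C)$ is isomorphic to $C$.
\end{nonumberingc}

This complements the theorem of Marcucci--Naranjo--Pirola \cite{MNP}. They allow $C'$ to be an arbitrary curve, but need $C$ to vary in a subvariety of small codimension in the moduli space.

Two questions are left open. We do not prove any new case of the {\em integral\/} generic Torelli theorem: does it hold for all non-exceptional types? And are intersections of three quadrics the only non-exceptional complete intersections for which the conclusion of (i) fails? For the even-dimensional types not covered by (i), we obtain an isometry only after passing to a canonical overlattice.

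\begin{convention}
We work over $\C$. A property holds for the {\sl very general\/} point of an irreducible variety if it holds outside a countable union of proper Zariski closed subsets. Isomorphisms of rational Hodge structures are not assumed to respect polarizations. Chow motives are taken with rational coefficients.
\end{convention}

\section{Preliminaries}

\subsection{Period maps}

\begin{notation}\label{not}
Let $B$ be a smooth irreducible quasi-projective variety, with universal cover $\wt B$. Let $\LL$ be a polarized variation of torsion-free integral Hodge structures on $B$. We write $(L,Q)$ for its fiber at a base point, $G=\Aut(L_\QQ,Q)$ for the orthogonal or symplectic group, and $\Gamma\subset\Aut(L,Q)$ for the monodromy group.

Let $D$ be the space of Hodge structures on $L$ that are polarized by $Q$ and have the Hodge numbers of $\LL$. The group $G(\RR)$ acts transitively on $D$, with compact stabilizers. We write
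\[ \Per\colon\ \wt B\ \to\ D \]
for the period map, and $r$ for the generic rank of its differential. The period map is called {\em dominant\/} if $r=\dim D$.
\end{notation}

\begin{definition}
We say that $\LL\neq 0$ has {\em big monodromy\/} if the Zariski closure of $\Gamma$ contains the identity component $G^0$, and if moreover $L$ has rank at least $5$ in case $Q$ is symmetric.
\end{definition}

The condition on the rank ensures that the Lie algebra of $G(\RR)$ is simple, and that $G^0$ acts absolutely irreducibly on $L_\QQ$.

We will use the following four results.

\begin{theorem}[Griffiths {\cite[Section 9]{Gr}}]\label{proper}
Assume that $\Gamma$ acts trivially on $L/3L$, so that $\Gamma$ is torsion-free. Then $B$ is Zariski open in a smooth irreducible quasi-projective variety $B'$ such that $\LL$ extends to $B'$, and the period map $B'\to\Gamma\backslash D$ is proper.
\end{theorem}

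\begin{theorem}[Griffiths--Schmid \cite{GS}, cf. {\cite[Section 3]{Sch}}]\label{schwarz}
There is a $G(\RR)$-invariant Hermitian metric on $D$ such that every horizontal holomorphic map from the unit disc, with its Poincar\'e metric, to $D$ is distance decreasing.
\end{theorem}

\begin{theorem}[Cattani--Deligne--Kaplan \cite{CDK}]\label{cdk}
Consider a polarized variation of integral Hodge structures of weight $0$ on a smooth quasi-projective variety $T$. The integral Hodge classes of bounded norm in the fibers form an algebraic variety which is finite over $T$. In particular, let $u$ be a rational flat section over the universal cover of $T$, and let $Z$ be an irreducible component of the locus where $u$ is a Hodge class. Then the image of $Z$ in $T$ is a closed algebraic subvariety.
\end{theorem}

\begin{theorem}[Deligne {\cite[Proposition 7.5]{De1}}, together with Theorem \ref{cdk}]\label{end}
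For very general $b\in B$, every endomorphism of the Hodge structure $\LL_{b,\QQ}$ commutes with a subgroup of finite index in the monodromy group. In particular, if $\LL$ has big monodromy, every such endomorphism is a scalar.
\end{theorem}

\subsection{Vanishing lattices}

Let $L$ be a free $\ZZ$-module of finite rank, with a non-degenerate integral form $Q$ which is symmetric or alternating. For a lattice $L'\subset L_\QQ$ of full rank, we write $(L')^\vee\subset L_\QQ$ for its dual with respect to $Q$. The following is a slight variant of a classical notion, cf. \cite{Be1}.

\begin{definition}\label{van}
Let $\Gamma\subset\Aut(L,Q)$ be a subgroup. We call $(L,Q,\Gamma)$ a {\em vanishing lattice\/} if there is an element $\delta\in L$ such that the orbit $\Gamma\delta$ spans $L$, and $\Gamma$ contains the transformation
\[ T_\delta\colon\ x\ \mapsto\ x+\epsilon\, Q(x,\delta)\,\delta \]
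for some $\epsilon\in\{\pm1\}$.
\end{definition}

The next lemma is the integral form of Lefschetz's argument for the irreducibility of vanishing cohomology.

\begin{lemma}\label{stable}
Let $(L,Q,\Gamma)$ be a vanishing lattice, and let $L'\subset L_\QQ$ be a $\Gamma$-stable lattice of full rank. There exists $c\in\QQ_{>0}$ such that
\[ cL\ \subset\ L'\ \subset\ cL^\vee\ .\]
\end{lemma}

\begin{proof}
Define $c>0$ by $Q(L',\delta)=c\ZZ$. As $L'$ is $\Gamma$-stable, we have $Q(L',\gamma\delta)=c\ZZ$ for all $\gamma\in\Gamma$. The vectors $\gamma\delta$ span $L$, and so $L'\subset cL^\vee$. Next, choose $x\in L'$ with $Q(x,\delta)=c$. Then $T_\delta(x)-x=\epsilon c\delta$ lies in $L'$. Hence so does $c\gamma\delta$ for every $\gamma\in\Gamma$, which gives $cL\subset L'$.
\end{proof}

\begin{notation}\label{natural}
Assume that $L^\vee/L$ is cyclic, of order $\nu$. There is a basis $f_1,\ldots,f_\rho$ of $L$ such that $f_1,\ldots,f_{\rho-1},f_\rho/\nu$ is a basis of $L^\vee$. The lattices between $L$ and $L^\vee$ are the
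\[ L_a:=\bigl\langle f_1,\ldots,f_{\rho-1},f_\rho/a\bigr\rangle\ ,\ \ \ \ a\mid\nu\ .\]
Comparing indices shows that $L_a^\vee=L_{\nu/a}$. We write $\nu=k^2e$ with $e$ squarefree, and set
\[ L^\natural:=L_k\ .\]
This lattice depends only on $(L,Q)$. It is contained in its dual $L_{ke}$, with cyclic quotient of order $e$. If $\nu$ is squarefree, for instance if $L$ is unimodular, then $L^\natural=L$.
\end{notation}

An element $g\in\GL(L_\QQ)$ is a {\em similitude with multiplier $m$\/} if $Q(gx,gy)=m\,Q(x,y)$ for all $x,y$.

\begin{proposition}\label{lattice}
Let $(L,Q,\Gamma)$ be a vanishing lattice of rank $\rho\ge3$, with $L^\vee/L$ cyclic. Let $\Gamma_1\subset\Aut(L_\QQ,Q)$ be a group containing $\Gamma$ with finite index.

\noindent
(i) The group $\Gamma_1$ preserves $L^\natural$.

\noindent
(ii) Let $g$ be a similitude with positive multiplier which normalizes $\Gamma_1$. Then a rational multiple of $g$ is an isometry of $L^\natural$.
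\end{proposition}

\begin{proof}
(i) The finite sum $\sum_{\gamma\in\Gamma_1/\Gamma}\gamma L$ is a $\Gamma_1$-stable lattice. By Lemma \ref{stable}, it is a multiple of some $L_a$. Thus $\Gamma_1$ preserves $L_a$ and its dual $L_{\nu/a}$. It then also preserves their intersection $L_u$ and their sum $L_{\nu/u}$, where $u=\gcd(a,\nu/a)$. Since $u^2$ divides $\nu$, we have $u\mid k$, and therefore
\[ L_u\ \subset\ L^\natural\ \subset\ L_{\nu/u}\ .\]
The group $L_{\nu/u}/L_u$ is cyclic, so each of its subgroups is preserved by all automorphisms. Hence $\Gamma_1$ preserves $L^\natural$.

(ii) The lattice $gL^\natural$ is stable under $g\Gamma_1g^{-1}=\Gamma_1$. By Lemma \ref{stable}, after multiplying $g$ by a rational number we have $gL^\natural=L_a$ for some $a\mid\nu$. Let $m>0$ be the multiplier of this rescaled $g$. Taking duals gives
\[ g\bigl((L^\natural)^\vee\bigr)=m\,L_{\nu/a}\ .\]
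We compute the elementary divisors of this lattice relative to $L_a$ in two ways. The left-hand side gives $(1,\ldots,1,1/e)$, and the right-hand side gives $(m,\ldots,m,ma^2/\nu)$. For each prime $p$, the $p$-adic valuations of the two lists agree up to order. The first list has at most one non-zero valuation, while $m$ occurs at least $\rho-1\ge2$ times in the second. Thus $m$ is a $p$-adic unit for every $p$, and so $m=1$. It follows that $a^2/\nu=1/e$, that is, $a=k$.
\end{proof}

\subsection{Complete intersections}

\begin{notation}\label{notci}
A {\em type\/} consists of a dimension $n\ge1$ and a multidegree $(d_1,\ldots,d_c)$, with all $d_i\ge2$. Its degree is $d=d_1\cdots d_c$. Let
\[ B\ \subset\ \bigoplus_{i=1}^c H^0\bigl(\PP^{n+c},\OO(d_i)\bigr) \]
be the open set of equations defining a smooth complete intersection $X_b$ of dimension $n$. Let $\LL$ be the variation with fibers $H^n_{prim}(X_b,\ZZ)$, polarized by the intersection form with the appropriate sign. For $n$ odd the fiber is all of $H^n(X_b,\ZZ)$. For $n$ even it is the orthogonal complement of $h^{n/2}$, where $h$ is the hyperplane class.

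The type is {\em exceptional\/} if the period map of $\LL$ is constant or dominant.
\end{notation}

\begin{remark}\label{list}
The period map is constant for quadrics, cubic surfaces and even-dimensional intersections of two quadrics, and for no other type \cite{Fl}. By Griffiths transversality, it can be dominant only for Hodge structures of level at most one or of K3 type. The classification of complete intersections of small level \cite{Ra} and a count of moduli then give the remaining exceptional types. These are plane cubics, plane quartics, intersections of two quadrics of dimension $1$ or $3$, the three types of K3 surfaces, and cubic fourfolds.
\end{remark}

\begin{lemma}\label{ci}
Consider a non-exceptional type.

\noindent
(i) The variation $\LL$ has big monodromy, and $(L,Q,\Gamma)$ is a vanishing lattice.

\noindent
(ii) The group $L^\vee/L$ is trivial for $n$ odd, and cyclic of order $d$ for $n$ even.

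\noindent
(iii) Assume that $n$ is odd, or that $d$ is divisible neither by $8$ nor by the square of an odd prime. Then every isometry of $L^\natural$ preserves $L$.
\end{lemma}

\begin{proof}
(i) The period map is non-constant, so $\Gamma$ is infinite by the theorem of the fixed part \cite[Section 7]{Sch}. The monodromy group of a universal complete intersection is either finite or Zariski dense in $G$ (\cite[Th\'eor\`eme 5.10]{De2}, \cite[Section 4.4]{De3}, \cite{Be1}). For $n$ even, the primitive Betti number is at least $5$ for every type other than a quadric. So the monodromy is big.

Take a general member $X$, so that its first $c-1$ equations define a smooth variety $Y$. Put $X$ in a Lefschetz pencil in $|\OO_Y(d_c)|$. The vanishing cycles are conjugate up to sign, they span the kernel of $H_n(X,\ZZ)\to H_n(Y,\ZZ)$, and the associated monodromy transformations are as in Definition \ref{van} \cite{La}. Since $H_n(Y,\ZZ)=H_n(\PP^{n+c},\ZZ)$, Poincar\'e duality identifies this kernel with $H^n_{prim}(X,\ZZ)$.

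(ii) The lattice $H^n(X,\ZZ)$ is unimodular, which settles the case of odd $n$. Let $n$ be even and set $\eta=h^{n/2}$, so that $\eta^2=d$. The map $H_n(X,\ZZ)\to H_n(\PP^{n+c},\ZZ)$ is surjective, so there exists $x\in H^n(X,\ZZ)$ with $x\cdot\eta=1$. Then $H^n(X,\ZZ)=L\oplus\ZZ x$. By unimodularity, $L^\vee$ is the orthogonal projection of $H^n(X,\ZZ)$ to $L_\QQ$. Thus $L^\vee/L$ is generated by $x-\eta/d$. This element has order $d$, because $\eta$ is a primitive vector.

(iii) If $n$ is odd or $d$ is squarefree, then $L^\natural=L$. In the remaining case, $n$ is even and $d=4e$ with $e$ odd and squarefree. Then $L$ has index $2$ in $L^\natural=L+\ZZ v$, where $v=2e(x-\eta/d)$. The square
\[ v^2=4e^2x^2-e \]
is odd. On the other hand $L$ is even, since it is spanned by vanishing cycles of square $\pm2$. So $L$ is the set of vectors of even square in $L^\natural$, and this set is preserved by isometries.
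\end{proof}

\section{The symmetry group of the period image}\label{s:sym}

Throughout this section we use Notation \ref{not}, and we assume that $\LL$ has big monodromy and that its period map is not dominant. Since $\Gamma$ is infinite and stabilizers in $D$ are compact, the period map is not constant. Thus $0<r<\dim D$.

\subsection{Definition}

\begin{definition}
Let $M\subset D$ be the closure of $\Per(\wt B)$ in the Euclidean topology. The {\em symmetry group\/} of $\LL$ is
\[ \Sigma:=\bigl\{ g\in G(\RR)\ \big\vert\ gM=M\bigr\}\ .\]
It is a closed subgroup of $G(\RR)$ containing $\Gamma$.
\end{definition}

Let $\Gamma_0$ be the kernel of $\Gamma\to\GL(L/3L)$. This group is discrete and torsion-free, so the quotient map $\pi\colon D\to\Gamma_0\backslash D$ is a covering. Let $B_0\to B$ be the finite \'etale cover with monodromy group $\Gamma_0$. Theorem \ref{proper} gives a partial compactification $B_0\subset B_0'$ and a proper period map
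\[ \Phi\colon\ B_0'\ \to\ \Gamma_0\backslash D\ .\]
By Remmert's theorem, its image $N$ is an irreducible closed analytic subset of dimension $r$.

\begin{lemma}\label{analytic}
We have $M=\pi^{-1}(N)$. This is an irreducible closed analytic subset of $D$, of dimension $r$.
\end{lemma}

\begin{proof}
The set $\Per(\wt B)$ is stable under $\Gamma_0$, so it equals $\pi^{-1}(\Phi(B_0))$. As $\Phi(B_0)$ is dense in $N$ and $\pi$ is a covering, taking closures gives $M=\pi^{-1}(N)$. Hence $M$ is closed analytic, of pure dimension $r$. The connected manifold $\wt B$ is mapped into a single irreducible component of $M$, and its image is dense in $M$. Therefore $M$ is irreducible.
\end{proof}

\subsection{Discreteness}

\begin{proposition}\label{discrete}
The group $\Sigma$ is discrete.
\end{proposition}

\begin{proof}
The Lie algebra $\mathfrak s$ of $\Sigma$ is stable under the adjoint action of $\Gamma$. By Zariski density it is stable under $G^0$, so it is an ideal in the simple Lie algebra of $G(\RR)$. If $\mathfrak s\ne0$, then $\Sigma$ contains the identity component of $G(\RR)$, whose orbits in $D$ are open. This would force $\dim M=\dim D$, contradicting $r<\dim D$.
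\end{proof}

\subsection{Finiteness of the index}

Let $\omega$ be the $(1,1)$-form of the metric of Theorem \ref{schwarz}. We use the same letter for the induced form on $\Gamma_0\backslash D$.

\begin{lemma}\label{volume}
We have $\int_{N_{reg}}\omega^r<\infty$.
\end{lemma}

\begin{proof}
Cutting $B_0'$ with general hyperplanes, we find a smooth irreducible closed subvariety $W\subset B_0'$ of dimension $r$ on which $\Phi$ has generic rank $r$. The restriction $\Phi\vert_W$ is proper. Its image is thus a closed analytic subset of dimension $r$ in the irreducible space $N$, and so $\Phi(W)=N$. It now suffices to show that $\int_W\Phi^\ast\omega^r$ is finite.

Choose a smooth projective compactification of $W$ with simple normal crossing boundary. Each of its points has a neighborhood meeting $W$ in a product $(\Delta^\ast)^a\times\Delta^{r-a}$, where $\Delta$ is the unit disc. Apply Theorem \ref{schwarz} to holomorphic discs in the universal cover of this product. We find that $\Phi^\ast\omega$ is bounded above by the form of the product Poincar\'e metric. The latter has finite volume on the region where all coordinates have modulus less than $1/2$. Finitely many such regions cover $W$.
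\end{proof}

\begin{proposition}\label{index}
The group $\Gamma$ has finite index in $\Sigma$.
\end{proposition}

\begin{proof}
By Proposition \ref{discrete}, $\Sigma$ acts properly discontinuously on $D$. Let $y$ be a smooth point of $M$. Its stabilizer $\Sigma_y$ is finite, and there is a $\Sigma_y$-stable open neighborhood $U\subset M_{reg}$ of $y$ such that $gU\cap U=\emptyset$ for all $g\in\Sigma\setminus\Sigma_y$.

For $g\in\Sigma$, the map $\pi$ is injective on $gU$. Indeed, if $\gamma\in\Gamma_0$ satisfies $\gamma gU\cap gU\neq\emptyset$, then $g^{-1}\gamma g\in\Sigma_y$, so $\gamma$ has finite order and is trivial. Likewise, $\pi(gU)$ and $\pi(g'U)$ are disjoint unless $g'\in\Gamma_0\,g\,\Sigma_y$. All these sets lie in $N_{reg}$, and $\omega$ is invariant. It follows that
\[ \#\bigl(\Gamma_0\backslash\Sigma/\Sigma_y\bigr)\cdot\int_U\omega^r\ \le\ \int_{N_{reg}}\omega^r\ .\]
The integral over $U$ is positive, and the right-hand side is finite by Lemma \ref{volume}. As $\Sigma_y$ is finite, $\Gamma_0$ has finite index in $\Sigma$.
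\end{proof}

\begin{remark}
When $\Gamma$ is arithmetic, Proposition \ref{index} follows at once from Proposition \ref{discrete}. The proof above also covers thin monodromy groups. Comparing Hecke correspondences with monodromy goes back to Edixhoven--Yafaev \cite{EY}. Stabilizer arguments like that of Proposition \ref{discrete} are familiar from work on the Ax--Schanuel conjecture, cf. \cite{BT}.
\end{remark}

\subsection{Spreading out}

A point $x\in\wt B$ over $b\in B$ identifies $\LL_b$ with $L$. Given lifts $x,x'$ of $b,b'$, an isomorphism of Hodge structures $\LL_{b,\QQ}\to\LL_{b',\QQ}$ is therefore the same as an element $g\in\GL(L_\QQ)$ with $g\Per(x)=\Per(x')$. The countability argument in the next proof is the usual first step in proofs of generic Torelli theorems, cf. \cite[Section 4]{Vo3}.

\begin{proposition}\label{spread}
There is a countable union $E\subset B$ of proper closed subvarieties with the following property. Let $x,x'\in\wt B$, with $x$ lying over a point of $B\setminus E$, and let $g\in\GL(L_\QQ)$ satisfy $g\Per(x)=\Per(x')$. Then $g$ is a similitude with multiplier $m>0$, and
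\[ g/\sqrt m\ \in\ \Sigma\ .\]
\end{proposition}

\begin{proof}
For $g\in\GL(L_\QQ)$, consider the closed analytic set
\[ Z_g:=\bigl\{(y,y')\in\wt B\times\wt B\ \big\vert\ g\Per(y)=\Per(y')\bigr\}\ .\]
This is the locus where the flat section $g$ of $\Hom(p_1^\ast\LL,p_2^\ast\LL)_\QQ$ is a Hodge class. As $g$ varies, the sets $Z_g$ have countably many irreducible components in all. By Theorem \ref{cdk}, each component maps onto a closed subvariety of $B\times B$. Whenever the first projection of this subvariety is not dense in $B$, we put its closure in $E$. We also put in $E$ the subvarieties excluded in Theorem \ref{end}.

Now let $x,x',g$ be as in the statement. The form $Q(g\,\cdot\,,g\,\cdot\,)$ polarizes the Hodge structure $\Per(x)$, whose endomorphisms are scalars. So this form equals $mQ$ for some $m\in\QQ_{>0}$. The element $\bar g:=g/\sqrt m$ lies in $G(\RR)$, and it acts on Hodge filtrations in the same way as $g$.

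Let $Z$ be an irreducible component of $Z_g$ through $(x,x')$. By the choice of $E$, the image of $p_1(Z)$ in $B$ contains a non-empty Zariski open set. On the other hand, $p_1(Z)$ is contained in
\[ A:=\bigl\{y\in\wt B\ \big\vert\ \bar g\,\Per(y)\in M\bigr\}\ ,\]
which is closed analytic by Lemma \ref{analytic}. A proper closed analytic subset of $\wt B$ has measure zero, and so has its image in $B$. We conclude that $A=\wt B$. Taking closures gives $\bar gM\subset M$. Both sides are irreducible closed analytic sets of dimension $r$, so they are equal.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\LL$ be a polarized variation of integral Hodge structures on a smooth irreducible quasi-projective variety $B$. Assume that $\LL$ has big monodromy and that its period map is not dominant. Let $b\in B$ be very general.

\noindent
(i) The points $b'\in B$ with $\LL_{b',\QQ}\cong\LL_{b,\QQ}$ have only finitely many images in $\Gamma\backslash D$.

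\noindent
(ii) Assume moreover that $(L,Q,\Gamma)$ is a vanishing lattice with $L^\vee/L$ cyclic. Then for every $b'\in B$, every isomorphism of Hodge structures $\LL_{b,\QQ}\to\LL_{b',\QQ}$ is a rational multiple of an isometry
\[ \LL_b^\natural\ \xrightarrow{\ \cong\ }\ \LL_{b'}^\natural\ .\]
\end{theorem}

\begin{proof}
Take $b$ outside the set $E$ of Proposition \ref{spread}, and fix a lift $x$ of $b$. Let $x'$ be a lift of $b'$, and let $g\in\GL(L_\QQ)$ represent an isomorphism $\LL_{b,\QQ}\to\LL_{b',\QQ}$. By Proposition \ref{spread}, $g$ is a similitude with multiplier $m>0$, and $\bar g=g/\sqrt m$ lies in $\Sigma$.

(i) We have $\Per(x')\in\Sigma\cdot\Per(x)$. By Proposition \ref{index}, this set is a finite union of $\Gamma$-orbits.

(ii) The rank of $L$ is at least $3$. Indeed, otherwise $Q$ would be alternating of rank $2$, so that $\dim D=1$, contradicting $0<r<\dim D$. Let us set
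\[ \Gamma_1:=\Sigma\cap G(\QQ)\ .\]
This group contains $\Gamma$, with finite index by Proposition \ref{index}. Conjugation by $g$ preserves $G(\QQ)$, because $g$ is a rational similitude. It also preserves $\Sigma$, because it coincides with conjugation by $\bar g$. So $g$ normalizes $\Gamma_1$. By Proposition \ref{lattice}(ii), a rational multiple of $g$ is an isometry of $L^\natural$.
\end{proof}

\begin{theorem}\label{mainci}
Let $X$ be a very general complete intersection of non-exceptional type, of dimension $n$ and degree $d$. Let $X'$ be any smooth complete intersection of the same type, and let
\[ \phi\colon\ H^n_{prim}(X,\QQ)\ \to\ H^n_{prim}(X',\QQ) \]
be an isomorphism of Hodge structures. Then a rational multiple of $\phi$ is an isometry
\[ H^n_{prim}(X,\ZZ)^\natural\ \xrightarrow{\ \cong\ }\ H^n_{prim}(X',\ZZ)^\natural\ .\]
If $n$ is odd, or if $d$ is divisible neither by $8$ nor by the square of an odd prime, this isometry maps $H^n_{prim}(X,\ZZ)$ onto $H^n_{prim}(X',\ZZ)$.
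\end{theorem}

\begin{proof}
Parts (i) and (ii) of Lemma \ref{ci} show that Theorem \ref{main}(ii) applies. The last assertion follows from Lemma \ref{ci}(iii).
\end{proof}

\begin{remark}\label{sharp}
Some condition on $d$ is necessary. Let $n\ge4$ be even, and let $C$ be a very general plane curve of degree $n+4$. The curve $C$ has several non-effective theta characteristics, and each of them realizes $C$ as the discriminant of a net of quadrics in $\PP^{n+3}$ \cite[Section 4]{Be2}. The base loci of these nets are pairwise non-isomorphic very general intersections of three quadrics, of degree $d=8$. By O'Grady \cite{OG}, their rational primitive Hodge structures are all isomorphic, up to a Tate twist, to that of the double plane branched along $C$. By Laszlo's generic Torelli theorem \cite{Las}, their polarized integral Hodge structures are pairwise distinct.

Non-dominance is necessary as well. A very general plane cubic is isogenous to infinitely many others.
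\end{remark}

\section{Consequences}

\subsection{Finiteness}

\begin{corollary}\label{finite}
Let $X$ be a very general complete intersection of non-exceptional type and of dimension $n$. Up to isomorphism, only finitely many smooth complete intersections $X'$ of the same type satisfy $H^n_{prim}(X',\QQ)\cong H^n_{prim}(X,\QQ)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i), only finitely many polarized integral Hodge structures $H$ occur as $H^n_{prim}(X',\ZZ)$. Fix one of them, and let $T\subset B$ be the set of points $b'$ for which there is a Hodge isometry $H\to\LL_{b'}$. Such isometries are integral Hodge classes of fixed norm in $\Hom(H,\LL)$, and being an isometry is invariant under parallel transport. By Theorem \ref{cdk}, the set $T$ is algebraic.

Write $T$ as a finite union of smooth connected locally closed subvarieties, on each of which $h^1(X_{b'},T_{X_{b'}})$ is constant. On such a stratum the local period maps take values in a countable set, so they are constant. Infinitesimal Torelli holds for all smooth complete intersections other than cubic surfaces and even-dimensional intersections of two quadrics \cite{Fl}. The Kodaira--Spencer map therefore vanishes along each stratum, and so all fibers over a given stratum are isomorphic.
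\end{proof}

\subsection{Rational generic Torelli}

\begin{corollary}\label{torelli}
Consider a non-exceptional type such that $n$ is odd, or $d$ is divisible neither by $8$ nor by the square of an odd prime. For a very general member $X$, the following are equivalent:

\noindent
(a) every smooth member $X'$ with $H^n_{prim}(X',\ZZ)$ Hodge isometric to $H^n_{prim}(X,\ZZ)$ is isomorphic to $X$;

\noindent
(b) every smooth member $X'$ with $H^n_{prim}(X',\QQ)\cong H^n_{prim}(X,\QQ)$ is isomorphic to $X$.

In particular, (b) holds for quintic threefolds, and for intersections of three quadrics of any odd dimension.
\end{corollary}

\begin{proof}
Clearly (b) implies (a), and the converse is Theorem \ref{mainci}. The two examples are non-exceptional (Remark \ref{list}) and odd-dimensional. For quintic threefolds, (a) is a theorem of Voisin \cite{Vo1}. For intersections of three quadrics, (a) is the classical Torelli theorem if $n=1$, and is due to Friedman--Smith \cite{FS} and Debarre \cite{Deb} if $n\ge3$.
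\end{proof}

Only the statements of these integral theorems are used here, and nothing about their proofs.

\subsection{Chow motives}

For Chow motives, the very general member can be made explicit.

\begin{corollary}\label{motive}
Let $X$ be a quintic threefold or an odd-dimensional intersection of three quadrics, and assume that the coefficients of its equations are algebraically independent over $\QQ$. Let $X'$ be a smooth complete intersection of the same type. If the Chow motives $h(X)$ and $h(X')$ are isomorphic, then $X\cong X'$.
\end{corollary}

\begin{proof}
Write $X=X_b$. There exists $b_0\in B$ with algebraically independent coordinates such that $X_{b_0}$ satisfies Corollary \ref{torelli}(b). Choose $\sigma\in\Aut(\C)$ with $\sigma(b)=b_0$. Conjugating the given isomorphism of motives by $\sigma$, we get $h(X_{b_0})\cong h((X')^\sigma)$. The Hodge realization and Corollary \ref{torelli} now give $X_{b_0}\cong(X')^\sigma$. Conjugating back gives $X\cong X'$.
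\end{proof}

\subsection{Curves on surfaces}

\begin{corollary}\label{curves}
Let $S\subset\PP^N$ be a smooth projective surface with $H_1(S,\ZZ)=0$, of sectional genus $g\ge4$. Let $\Lambda$ be a linear system of hyperplane sections containing a Lefschetz pencil, and let $C\in\Lambda$ be very general. If $C'\in\Lambda$ is smooth and $J(C')$ is isogenous to $J(C)$, then $C'\cong C$.
\end{corollary}

\begin{proof}
Let $B\subset\Lambda$ parametrize the smooth members, and let $\LL$ be the variation with fibers $H^1(C_b,\ZZ)$. Its monodromy group contains that of the Lefschetz pencil. Since $H_1(S,\ZZ)=0$, the vanishing cycles span the first homology of a smooth member. Thus $(L,Q,\Gamma)$ is a unimodular vanishing lattice \cite{La}, and the monodromy is big by \cite[Th\'eor\`eme 5.10]{De2}. The period map is not dominant, because $3g-3<g(g+1)/2$ for $g\ge4$.

An isogeny gives an isomorphism $H^1(C,\QQ)\cong H^1(C',\QQ)$ of Hodge structures. By Theorem \ref{main}(ii), a rational multiple of it is an integral isometry. So $J(C)$ and $J(C')$ are isomorphic as principally polarized abelian varieties, and the Torelli theorem for curves gives $C\cong C'$.
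\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} B. Bakker and J. Tsimerman, The Ax--Schanuel conjecture for variations of Hodge structures, Invent. Math. 217 (2019), 77--94.

\bibitem{BP} F. Bardelli and G. P. Pirola, Curves of genus $g$ lying on a $g$-dimensional Jacobian variety, Invent. Math. 95 (1989), 263--276.

\bibitem{Be1} A. Beauville, Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes, in: Complex analysis and algebraic geometry, Lecture Notes in Math. 1194, Springer, 1986, 8--18.

\bibitem{Be2} A. Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000), 39--64.

\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, On the locus of Hodge classes, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem{CG} D. Cox and M. Green, Polynomial structures and generic Torelli for projective hypersurfaces, Compositio Math. 73 (1990), 121--124.

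\bibitem{Deb} O. Debarre, Le th\'eor\`eme de Torelli pour les intersections de trois quadriques, Invent. Math. 95 (1989), 507--528.

\bibitem{De1} P. Deligne, La conjecture de Weil pour les surfaces K3, Invent. Math. 15 (1972), 206--226.

\bibitem{De2} P. Deligne, La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{De3} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Do} R. Donagi, Generic Torelli for projective hypersurfaces, Compositio Math. 50 (1983), 325--353.

\bibitem{EY} B. Edixhoven and A. Yafaev, Subvarieties of Shimura varieties, Ann. of Math. 157 (2003), 621--645.

\bibitem{Fl} H. Flenner, The infinitesimal Torelli problem for zero sets of sections of vector bundles, Math. Z. 193 (1986), 307--322.

\bibitem{FS} R. Friedman and R. Smith, Degenerations of Prym varieties and intersections of three quadrics, Invent. Math. 85 (1986), 615--635.

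\bibitem{Gr} P. Griffiths, Periods of integrals on algebraic manifolds III, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem{GS} P. Griffiths and W. Schmid, Locally homogeneous complex manifolds, Acta Math. 123 (1969), 253--302.

\bibitem{La} K. Lamotke, The topology of complex projective varieties after S. Lefschetz, Topology 20 (1981), 15--51.

\bibitem{Las} Y. Laszlo, Th\'eor\`eme de Torelli g\'en\'erique pour les intersections compl\`etes de trois quadriques de dimension paire, Invent. Math. 98 (1989), 247--264.

\bibitem{MNP} V. Marcucci, J. C. Naranjo and G. P. Pirola, Isogenies of Jacobians, Algebr. Geom. 3 (2016), 424--440.

\bibitem{OG} K. O'Grady, The Hodge structure of the intersection of three quadrics in an odd-dimensional projective space, Math. Ann. 273 (1986), 277--285.

\bibitem{Ra} M. Rapoport, Compl\'ement \`a l'article de P. Deligne ``La conjecture de Weil pour les surfaces K3'', Invent. Math. 15 (1972), 227--236.

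\bibitem{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973), 211--319.

\bibitem{Vo1} C. Voisin, A generic Torelli theorem for the quintic threefold, in: New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, Cambridge University Press, 1999, 425--463.

\bibitem{Vo2} C. Voisin, Schiffer variations and the generic Torelli theorem for hypersurfaces, Compositio Math. 158 (2022), 89--122.

\bibitem{Vo3} C. Voisin, On the stable birational type of Fano threefolds, arXiv:2611.14417.

\end{thebibliography}

\end{document}
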